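\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ini}{in}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\YY}{\mathbf{Y}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
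\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\tr}{^{\mathsf{T}}}
\newcommand{\lar}{\longrightarrow}

\begin{document}

\begin{center}
{\Large\sc Symbolic algebras of general linear matrices}\\[3pt]
{\Large\sc and straightening}
\footnotetext{2020 {\it Mathematics Subject Classification}:
13A30, 13C40, 13H10, 14E05, 14E07.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
Ramos and Simis determined, in characteristic zero, the generators and the
defining equations of the symbolic Rees algebra of the ideal of maximal minors
of an $(n+1)\times n$ matrix of general linear forms in $n$ variables.
We give a short proof of their theorem, valid in every characteristic.
The equations are read as straightening rules, which degenerate the algebra to
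two ordinary Rees algebras and a polynomial ring glued in a chain.
This also shows that the algebra is Cohen--Macaulay, indeed Gorenstein,
which answers a question of Ramos and Simis.
\end{abstract}

\section*{Introduction}

Let $R=k[X_1,\ldots,X_n]$, $n\geq 3$, be a polynomial ring over an infinite
field and let $I\subset R$ be a perfect ideal of codimension $2$.
Discarding the embedded components of the power $I^r$ leaves the symbolic power
$I^{(r)}$, and these ideals assemble into the symbolic Rees algebra
$\cR^{(I)}=\bigoplus_{r\geq 0}I^{(r)}t^r$.
Here $I$ will be generated by the maximal minors of an $m\times(m-1)$ matrix
$\cL$ of general linear forms. The characteristic of $k$ is arbitrary.

The ordinary Rees algebra of such an ideal is known by a theorem of Morey and
Ulrich \cite{MU}. The symbolic algebra was described by Ramos and Simis
\cite{RS}, in characteristic zero, for $m=n$ and $m=n+1$.
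If $m=n$ the minors define a Cremona map, and its inversion factor is the only
new generator \cite[Theorem 2.14]{RS}. This case already has a short treatment,
due to Costa, Ramos and Simis \cite{CRS} and modelled on \cite{SUV}.
The hard case is $m=n+1$. By \cite[Theorem 2.23]{RS}, the algebra then needs $n$
new generators $D_1,\ldots,D_n$ of order $n-1$ and one more, $E$, of order
$n(n-1)-1$, and it is defined by five explicit families of equations.
The proof in \cite{RS}, the only one we know of, begins with a homological study
of the powers of $I$ and an analysis of the Cremona map given by the $D_l$.
It then follows iterated $S$-polynomials, case by case, to show that one variable
is a nonzerodivisor modulo two different ideals.

Our purpose is to prove this theorem without those steps.
Arrange the variables of the presentation in four blocks $\XX,\YY,\ZZ,W$,
standing for the variables of $R$, the minors, the $D_l$ and $E$.
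Three of the five families of equations rewrite the products $X_iZ_l$, $Y_jW$ and
$X_iW$, which are exactly the products of variables from non-adjacent blocks.
So every polynomial reduces to an element of
$$k[\XX,\YY]+k[\YY,\ZZ]+k[\ZZ,W],$$
and in any given bidegree one of the three summands suffices.
Hence it is enough to know the relations within each summand.
The first gives the Rees algebra of $I$, the second gives the Rees algebra of
another ideal of the same kind, and the third has no relations.
This yields the presentation of the candidate algebra, and two exact sequences
show that it is Cohen--Macaulay. A dimension count then identifies it with
$\cR^{(I)}$.

Several ingredients are borrowed. The generators, the equations and the companion
matrix $\cL'$ are due to Ramos and Simis, and like them we conclude with
Vasconcelos' ideal transform argument \cite[Chapter 7]{V}.
The identification of two Rees algebras along a birational map is in
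\cite[Proposition 2.1]{S}, and the device of obtaining a new generator as the
inverse of a Rees variable is used in \cite{CRS}.
Deducing the Cohen--Macaulay property from straightening rules is the principle
of Hodge algebras \cite{DEP}.
The three summands above are an algebraic counterpart of the Mori chambers
\cite{HK} of the blowup of $\mathbb{P}^{n-1}$ along $I$; for the geometry when
$n=4$ see \cite{LLV}. The generic version of the three families of equations not
involving $W$ was studied by Kustin \cite{K}.
No result of \cite{RS} is used in our proofs. Beyond textbook material, they
rely on the two classical facts stated in Subsection~\ref{background}.

The main result is Theorem~\ref{main}. Its parts (a) and (b) are
\cite[Theorem 2.23]{RS}, without the restriction on the characteristic and with
an explicit meaning for the word ``general''. Part (c) answers the question
raised in \cite[Remark 2.25 (1)]{RS}, where the case $n=3$ was verified.

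The paper has two sections. The first collects the background and proves the
straightening lemma. The second opens with the rank conditions on $\cL$, the
Rees algebra, and a criterion for recognizing $\cR^{(I)}$. It then treats the
case $m=n$, which shows the method with three blocks and is not needed later,
and finally the case $m=n+1$.

\section{Preliminaries}

\subsection{Background on symbolic algebras and inversion factors}
\label{background}

Boldface letters denote row vectors, and $I_s(M)$ is the ideal of $s$-minors of
a matrix $M$. Zero sets are taken over an algebraic closure $\bar k$ of $k$.

For an unmixed ideal $I\subset R=k[\XX]$ one has
$I^{(r)}=R\cap\bigcap_P I^rR_P$, where $P$ runs over the minimal primes of $I$.
Thus $\cR(I):=R[It]\subset\cR^{(I)}\subset R[t]$.
If $I$ is radical then $\cR^{(I)}$ is normal, being the intersection of $R[t]$
with the normal rings $R_P[PR_Pt]$.

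Let $\mathbf{g}$ be a vector of forms of equal degree in $R$. If a vector
$\mathbf{f}$ of forms of equal degree satisfies $\mathbf{f}(\mathbf{g})=D\XX$
with $0\neq D\in R$, then the map defined by $\mathbf{g}$ is birational onto its
image and $\mathbf{f}$ represents its inverse. In the terminology of \cite{RS},
$D$ is the {\em source inversion factor} of this representative.

All that we need about ideal transforms is the following standard remark
(cf.\ \cite[Proposition 7.1.4]{V}).

\begin{Lemma}\label{grade2}
Let $A$ be a Noetherian domain and $\fa\subset A$ a proper ideal of grade at
least $2$. If an element $f$ of the field of fractions of $A$ satisfies
$\fa^ef\subset A$ for some $e\geq 1$, then $f\in A$.
\end{Lemma}
\begin{proof}
Take a regular sequence $a,b$ in $\fa^e$. From $b(af)=a(bf)$ we get $af\in aA$.
\end{proof}

We quote two classical facts.

\begin{itemize}
\item (Northcott \cite{N}; a special case of linkage \cite{PS})
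Let $B$ be an $n\times n$ matrix of linear forms in $k[\YY]$.
If the $n$ entries of $\XX B\tr$ form a regular sequence in $k[\XX,\YY]$, then
together with $\det B$ they generate a perfect ideal of codimension $n$.
\item (Stanley \cite[Theorem 4.4]{St})
Let $A$ be a finitely generated, positively graded Cohen--Macaulay domain with
$A_0=k$. If its Hilbert series satisfies
$H(1/\tau)=(-1)^{\dim A}\tau^eH(\tau)$ for some integer $e$, then $A$ is
Gorenstein.
\end{itemize}

The second one is needed only for the Gorenstein assertions.

\subsection{Straightening along a chain of blocks}

Let $S=k[\TT_0,\ldots,\TT_p]$ be a polynomial ring in $p+1\geq 2$ finite blocks
of variables. Give all variables in $\TT_i$ the same bidegree
$(a_i,b_i)\in\mathbb{N}^2$, with $a_i>0$, and assume that the slopes increase:
$$b_0/a_0<b_1/a_1<\cdots<b_p/a_p.$$
Mark some of the variables. For $f\in S$, let $\ini(f)$ be the sum of the terms
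of $f$ of highest degree in the marked variables. For an ideal $\cP$, let
$\ini(\cP)$ be the ideal generated by all $\ini(f)$ with $f\in\cP$.
If $\cP$ is bihomogeneous, then $S/\cP$ and $S/\ini(\cP)$ have the same bigraded
Hilbert function.

\begin{Lemma}\label{chain}
Let $\cP\subset\cK$ be proper bihomogeneous ideals of $S$. Let $\cG$ be the
ideal generated by
\begin{enumerate}
\item[{\rm (i)}] the products of a variable in $\TT_i$ and a variable in
$\TT_j$, for $|i-j|\geq 2$, and
\item[{\rm (ii)}] the contractions $\cK\cap k[\TT_{i-1},\TT_i]$, for
$1\leq i\leq p$.
\end{enumerate}
Suppose that $\cG\subset\ini(\cP)$. Then $\cP=\cK$, and $S/\cK$ has the same
Hilbert function as $S/\cG$. If $S/\cG$ is Cohen--Macaulay, so is $S/\cK$.
\end{Lemma}
\begin{proof}
Fix a bidegree $\nu\neq 0$. By (i), $(S/\cG)_\nu$ is spanned by the monomials of
bidegree $\nu$ that lie in some $S_i:=k[\TT_{i-1},\TT_i]$.
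The slope of a nonconstant monomial of $S_i$ lies between the slopes of the two
blocks, and equals one of them only if the monomial involves that block alone.
Therefore a single $S_i$ contains all these spanning monomials, and (ii) gives
$$\dim_k(S/\cG)_\nu\leq\dim_k\bigl(S_i/(\cK\cap S_i)\bigr)_\nu
\leq\dim_k(S/\cK)_\nu.$$
On the other hand,
$$\dim_k(S/\cK)_\nu\leq\dim_k(S/\cP)_\nu=\dim_k(S/\ini(\cP))_\nu
\leq\dim_k(S/\cG)_\nu.$$
So equality holds throughout, whence $\cP=\cK$ and $\cG=\ini(\cK)$.

The last assertion is the usual passage from an initial ideal to the ideal.
Give a variable of $\TT_i$ the weight $a_i+1$ if it is marked and $a_i$
otherwise; these positive weights define the same initial ideal of $\cK$.
Homogenizing $\cK$ yields a positively graded algebra $C$ and a nonzerodivisor
$s$ of degree $1$ with $C/sC\simeq S/\cG$ and
$C[s^{-1}]\simeq(S/\cK)[s,s^{-1}]$ \cite[Theorem 15.17]{E}.
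If $S/\cG$ is Cohen--Macaulay then so is $C$, and hence so is $S/\cK$.
\end{proof}

\section{Maximal minors of general linear matrices}

\subsection{Rank loci and the Rees algebra}

From now on $n\geq 3$ and $m\in\{n,n+1\}$.
An array of scalars $a_{ijl}\in k$, with $1\leq i\leq n$, $1\leq j\leq m$ and
$1\leq l\leq m-1$, defines three matrices of linear forms
$$\cL=\Bigl(\sum_i a_{ijl}X_i\Bigr)_{j,l},\qquad
B=\Bigl(\sum_j a_{ijl}Y_j\Bigr)_{l,i},\qquad
\cL'=\Bigl(\sum_l a_{ijl}Z_l\Bigr)_{j,i},$$
of sizes $m\times(m-1)$, $(m-1)\times n$ and $m\times n$. They satisfy
$$\YY\cL=\XX B\tr,\qquad \YY\cL'=\ZZ B,$$
so $B$ is the Jacobian dual matrix of $\cL$.

\begin{Definition}\label{general}
A $p\times q$ matrix $M$ of linear forms in $v$ variables has
{\em expected rank loci} if, for $0\leq\rho\leq\min\{p,q\}$, the set
$$\{\xi\in\bar k^v\setminus\{0\}\;:\;\rank M(\xi)\leq\rho\}$$
is empty or has dimension at most $v-(p-\rho)(q-\rho)$.
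We call $\cL$ {\em general} if $\cL$, $B$ and $\cL'$ all have expected rank loci.
\end{Definition}

This holds on a nonempty open set of arrays $(a_{ijl})$. Indeed, for fixed
$\xi\neq0$ the linear map $M\mapsto M(\xi)$ is onto the $p\times q$ scalar
matrices. So the pairs $(M,\xi)$ with $\xi\neq 0$ and $\rank M(\xi)\leq\rho$ form
a set of codimension $(p-\rho)(q-\rho)$, and the theorem on the dimension of
fibers applies. In particular, the general linear matrices of \cite{RS} are
general in our sense.

Assume henceforth that $\cL$ is general. Let $\bD=(\Delta_1,\ldots,\Delta_m)$ be
its signed maximal minors and let $I=(\bD)\subset R$. By the Hilbert--Burch
theorem, $I$ is perfect of codimension $2$ with presentation matrix $\cL$.
On a possibly smaller open set of arrays, $I$ is also radical, by Bertini's
theorem applied to the smooth variety of matrices of rank $m-2$.
This matters only for the assertions on normality.

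For $s\geq 0$, let $\Sigma_s$ be the set of pairs
$(\xi,\eta)\in\bar k^n\times\bar k^m$ such that $\xi\neq0$,
$\rank\cL(\xi)=m-1-s$ and $\eta\,\cL(\xi)=0$. For given $\xi$, the vector $\eta$
ranges over a space of dimension $s+1$, so
\begin{equation}\label{count}
\dim\Sigma_s\leq n-s(s+1)+(s+1)=n+1-s^2.
\end{equation}

We work in the field $K=k(\XX,t)$ and put $\xx=\XX$ and $\yy=\bD t$, so that
$\cR(I)=k[\xx,\yy]$. If $f\in R$ is a form of degree $d$, we give $ft^r$ the
bidegree $(d,r)$.

The next result is known (see \cite[Theorem 1.3]{MU} for $m>n$).
In our two cases it has a quick proof.

\begin{Proposition}\label{rees}
The Rees algebra $\cR(I)$ is Cohen--Macaulay of dimension $n+1$, and the kernel
of $k[\XX,\YY]\to k[\xx,\yy]$ is
$$\cJ=\begin{cases}
I_1(\XX B\tr)&\text{if }m=n,\\
\bigl(I_1(\XX B\tr),\,\det B\bigr)&\text{if }m=n+1.
\end{cases}$$
\end{Proposition}
\begin{proof}
Put $\fc=I_1(\XX B\tr)=I_1(\YY\cL)$. Its zero set is the union of
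$\{0\}\times\bar k^m$ and the $\Sigma_s$, so it has dimension at most $n+1$.
Thus the $m-1$ generators of $\fc$ form a regular sequence, and
$k[\XX,\YY]/\cJ$ is Cohen--Macaulay of dimension $n+1$; for $m=n+1$ this is
Northcott's theorem. The zero set of $(\cJ,I)$ has dimension at most $n$.
Where $\xi\neq0$ this follows from (\ref{count}) with $s\geq1$, and where $\xi=0$
it holds because either $m=n$ or $\det B\neq0$. Hence no nonzero element of
$k[\XX,\YY]/\cJ$ is killed by a power of $I$.

Since $\bD\cL=0$, we have $B(\yy)\xx\tr=0$, and therefore $\det B(\yy)=0$ when
$B$ is square. So $k[\XX,\YY]/\cJ$ maps onto $\cR(I)$. By Cramer's rule
$\Delta_jY_h-\Delta_hY_j\in\fc$, so this map becomes an isomorphism on inverting
any nonzero $\Delta_j$, both sides turning into $R[\Delta_j^{-1}][Y_j]$.
Its kernel is thus killed by a power of $I$, hence is zero.
\end{proof}

The following form of Vasconcelos' criterion serves for both values of $m$.

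\begin{Proposition}\label{criterion}
Let $A$ be a finitely generated bigraded algebra with
$\cR(I)\subset A\subset R[t]$. Suppose that
\begin{enumerate}
\item[{\rm (i)}] $A[X_i^{-1}]=\cR(I)[X_i^{-1}]$ for $1\leq i\leq n$,
\item[{\rm (ii)}] $A$ is Cohen--Macaulay, and
\item[{\rm (iii)}] $\dim A/(\XX)A\leq n-1$.
\end{enumerate}
Then $A=\cR^{(I)}$.
\end{Proposition}
\begin{proof}
If $ft^r\in A$, then by (i) a power of $(\XX)$ multiplies $f$ into $I^r$.
Since $n\geq3$, no minimal prime of $I$ contains $(\XX)$, so $f\in I^{(r)}$.

For the reverse inclusion put $\fa=I_{m-2}(\cL)$. At a prime $P\supset I$ not
containing $\fa$, the ideal $I_P$ has two generators. It is then a complete
intersection, and its powers are unmixed. Hence, for each $r$, a power of $\fa$
multiplies $I^{(r)}t^r$ into $I^rt^r\subset A$.
The zero set of $\fa A$ has dimension at most $n-1$: where $\XX$ vanishes this is
(iii), and elsewhere it follows from (i) and (\ref{count}) with $s\geq2$.
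As $A$ is a Cohen--Macaulay affine domain of dimension $n+1$, the ideal $\fa A$
has grade at least $2$. The field of fractions of $A$ is $K$, so
Lemma~\ref{grade2} gives $I^{(r)}t^r\subset A$.
\end{proof}

\subsection{Three blocks: the Cremona case $m=n$}

Let $\cc=(c_1,\ldots,c_n)$ be the signed maximal minors of the $(n-1)\times n$
matrix $B$; they generate an ideal of codimension $2$ in $k[\YY]$.
By Proposition~\ref{rees} the $y_j$ are algebraically independent. So $B(\yy)$
has rank $n-1$, and its kernel is spanned by $\xx\tr$. Hence
$$\cc(\yy)=z\,\xx\qquad\text{for some }0\neq z\in K.$$
Writing $z=Dt^{n-1}$ we get $\cc(\bD)=D\XX$. Thus $D\in R$ by
Lemma~\ref{grade2}, and $D$ is the source inversion factor of the Cremona map
defined by $\bD$.

\begin{Theorem}[{\cite[Theorem 2.14]{RS}, \cite{CRS}}]\label{cremona}
Let $\cL$ be a general $n\times(n-1)$ linear matrix in $n\geq 3$ variables. Then:
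\begin{enumerate}
\item[{\rm (a)}] $\cR^{(I)}=R[It,Dt^{n-1}]\simeq k[\XX,\YY,Z]/\cP$, where
$\cP$ is generated by the entries of $\XX B\tr$ and of $Z\XX-\cc$.
\item[{\rm (b)}] $\cR^{(I)}$ is a Gorenstein domain, normal if $I$ is radical.
\item[{\rm (c)}] The Jacobian determinant of $\bD$ is $\pm(n-1)D$.
\end{enumerate}
\end{Theorem}
\begin{proof}
(a) Write $A=k[\xx,\yy,z]=S/\cK$ with $S=k[\XX,\YY,Z]$, so that $\cP\subset\cK$.
The blocks $\XX,\YY,Z$ have bidegrees $(1,0)$, $(n-1,1)$, $((n-1)^2-1,n-1)$, of
increasing slope. We have $\cK\cap k[\XX,\YY]=\cJ$, and $\cK\cap k[\YY,Z]=0$
because $k(\yy,z)=K$. Hence the ideal of Lemma~\ref{chain} is
$\cG=(\cJ,X_1Z,\ldots,X_nZ)$. Marking $Z$, we see that $\cG\subset\ini(\cP)$, so
$\cP=\cK$. Since $\cG:Z=(\XX)$, there is an exact sequence
$$0\lar k[\YY,Z]\stackrel{Z}{\lar}S/\cG\lar\cR(I)\lar0.$$
Both ends are Cohen--Macaulay of dimension $n+1$, so $S/\cG$ and $A$ are
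Cohen--Macaulay. Finally, $z=c_i(\yy)/x_i$, and $A/(\XX)A=k[\YY,Z]/(\cc)$ has
dimension $n-1$. Proposition~\ref{criterion} gives $A=\cR^{(I)}$.

(b) Grade $A$ by the first coordinate of the bidegree, and put $\alpha=\tau$,
$\beta=\tau^{n-1}$, $\gamma=\beta^{n-1}/\alpha$. The exact sequence gives
$$H_A(\tau)=\frac{(1-\alpha\beta)^{n-1}}{(1-\alpha)^n(1-\beta)^n}
+\frac{\gamma}{(1-\beta)^n(1-\gamma)}.$$
Replacing $\tau$ by $1/\tau$ multiplies each summand by $(-1)^{n+1}\alpha\beta$,
so Stanley's theorem applies. Normality was noted in
Subsection~\ref{background}.

(c) Fix the signs so that $\det\binom{\vv}{\cL\tr}=\vv\bD\tr$ and
$\det\binom{\vv}{B}=\vv\cc\tr$ for every row $\vv$, and let
$\Theta=(\partial\Delta_j/\partial X_i)_{j,i}$. Differentiating $\bD\cL=0$ gives
$\cL\tr\Theta=-B(\bD)$. By Euler's formula,
$$(\vv\bD\tr)\det\Theta=\det\binom{\vv\Theta}{-B(\bD)}
=(-1)^{n-1}D\,\vv\Theta\XX\tr=(-1)^{n-1}(n-1)D\,(\vv\bD\tr).$$
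Now choose $\vv$ with $\vv\bD\tr\neq0$.
\end{proof}

\subsection{Four blocks: the implicitization case $m=n+1$}

Now $B$ is square and $\cL'$ has size $(n+1)\times n$. Exchanging the indices $i$
and $l$ exchanges $(\cL,B,\XX)$ with $(\cL',B\tr,\ZZ)$, so $\cL'$ is general as
well. Let $\bd=(\delta_1,\ldots,\delta_{n+1})$ be its signed maximal minors and
let $I'=(\bd)\subset k[\ZZ]$. By Proposition~\ref{rees},
\begin{equation}\label{second}
k[\YY,\ZZ]/\cJ'\simeq k[\ZZ][I'u],\qquad
\cJ':=\bigl(I_1(\ZZ B),\,\det B\bigr),
\end{equation}
where $u$ is a new variable and $Y_j\mapsto\delta_ju$. This ring is a
Cohen--Macaulay domain of dimension $n+1$. We set $N=n(n-1)-1$.

\subsubsection{The second Rees algebra and the new generators}

All the identities we need come from locating the algebra (\ref{second})
inside $K$.

\begin{Proposition}\label{generators}
There are forms $D_1,\ldots,D_n\in R$ of degree $N$ and a form $E\in R$ of degree
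$n(N-1)$ such that the elements $z_l=D_lt^{n-1}$ and $w=Et^N$ have the following
properties.
\begin{enumerate}
\item[{\rm (a)}] $\xx\tr\zz=\adj B(\yy)$.
\item[{\rm (b)}] The kernel of $k[\YY,\ZZ]\to k[\yy,\zz]$ is $\cJ'$.
\item[{\rm (c)}] $w\yy=\bd(\zz)$, and $z_1,\ldots,z_n,w$ are algebraically
independent over $k$.
\item[{\rm (d)}] For each $i$ there is $Q_i\in k[\YY,\ZZ]$, homogeneous of degree
$n-2$ in $\YY$ and of degree $n-1$ in $\ZZ$, such that $x_iw=Q_i(\yy,\zz)$.
\end{enumerate}
\end{Proposition}
\begin{proof}
(a) Since $\det B\neq0$, some cofactor of $B$ is nonzero. It has degree $n-1$, so
it does not lie in $\cJ\cap k[\YY]=(\det B)$. Thus $B(\yy)$ has rank $n-1$, and
its kernel is spanned by $\xx\tr$. The columns of $\adj B(\yy)$ lie in this
kernel, so $\adj B(\yy)=\xx\tr\zz$ for some $0\neq\zz\in K^n$.
Put $D_l=z_l/t^{n-1}$. Then $X_iD_l=(\adj B(\bD))_{il}\in R$ for all $i$. By
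Lemma~\ref{grade2}, $D_l$ lies in $R$, and it is a form of degree $N$.

(b) We have $\xx\tr\zz B(\yy)=(\adj B(\yy))B(\yy)=0$, so $\zz B(\yy)=0$.
Hence $k[\yy,\zz]$ is a quotient of the $(n+1)$-dimensional domain
$k[\YY,\ZZ]/\cJ'$. By (a) the field $k(\yy,\zz)$ contains $\xx$, so it is all of
$K$. Therefore $k[\yy,\zz]$ also has dimension $n+1$, and the quotient map is an
isomorphism.

(c) By (b) and (\ref{second}) we may identify $K$ with $k(\ZZ,u)$, in such a way
that $\zz=\ZZ$ and $\yy=\bd(\ZZ)u$. Then $w=1/u$ has the two stated properties.
Put $E=w/t^N$. The equality $w\yy=\bd(\zz)$ reads $\Delta_jE=\delta_j(\DD)$ for
all $j$, where $\DD=(D_1,\ldots,D_n)$. Since $I$ has grade $2$,
Lemma~\ref{grade2} shows that $E$ lies in $R$, and it is a form of degree $nN-n$.

(d) By (a) and (c), $x_i$ multiplies $(\zz)k[\zz]$ into $k[\yy,\zz]$, and $w$
multiplies $(\yy)k[\yy]$ into $k[\yy,\zz]$. Hence the elements
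$$y_j\cdot x_iw=x_i\,\delta_j(\zz)\qquad\text{and}\qquad
z_l\cdot x_iw=w\,(\adj B(\yy))_{il}$$
all lie in $k[\yy,\zz]$. By (b), the ideal $(\yy,\zz)$ of this ring has grade
$n+1$. So $x_iw\in k[\yy,\zz]$ by Lemma~\ref{grade2}. The bidegrees of $y_j$ and
$z_l$ are linearly independent, and that of $x_iw$ is
$(n-2)(n,1)+(n-1)(N,n-1)$. This gives the degrees of $Q_i$.
\end{proof}

\begin{Remark}\label{same}
These are the objects defined in \cite{RS}. By (a), the $l$th column of $\adj B$
represents the inverse of the map given by $\bD$, with source inversion factor
$D_l$. Let $\dd=(d_1,\ldots,d_n)$ be the corresponding factors for $\cL'$, so
that $\adj B(\bd)=\dd\tr\ZZ$. Evaluating at $\zz$ and using (a) and (c), we find
$w^{n-1}\xx\tr\zz=\dd(\zz)\tr\zz$. Therefore
\begin{equation}\label{inverse}
\dd(\zz)=w^{n-1}\xx,\qquad\text{that is,}\qquad \dd(\DD)=E^{n-1}\XX.
\end{equation}
Thus $\DD$ defines a Cremona map with inverse $\dd$ and source inversion factor
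$E^{n-1}$, which is how $E$ is introduced in \cite[Theorem 2.19]{RS}.
Finally, if $Q$ is homogeneous of degree $n-2$ in $\YY$, then
$Q(\bd(\zz),\zz)=w^{n-2}Q(\yy,\zz)$. So $Q(\yy,\zz)=x_iw$ if and only if
$Q(\bd,\ZZ)=d_i$, which is the condition defining $Q_i$ in
\cite[Proposition 2.22]{RS}.
\end{Remark}

\subsubsection{The structure theorem}

Fix any choice of $Q_1,\ldots,Q_n$ as in Proposition~\ref{generators} (d).
Let $S=k[\XX,\YY,\ZZ,W]$ and let
$$\pi:S\lar A:=k[\xx,\yy,\zz,w]
=R[It,\,D_1t^{n-1},\ldots,D_nt^{n-1},\,Et^{n(n-1)-1}]$$
be the surjection sending $\XX,\YY,\ZZ,W$ to $\xx,\yy,\zz,w$.

\begin{Theorem}\label{main}
Let $\cL$ be a general $(n+1)\times n$ linear matrix in $n\geq3$ variables over
an infinite field of any characteristic, and let $I=I_n(\cL)$. Then:
\begin{enumerate}
\item[{\rm (a)}] The kernel of $\pi$ is the ideal $\cP$ generated by the entries
of
$$\XX B\tr,\qquad \ZZ B,\qquad \XX\tr\ZZ-\adj B$$
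and by the polynomials
$$Y_jW-\delta_j(\ZZ)\quad(1\leq j\leq n+1),\qquad
X_iW-Q_i(\YY,\ZZ)\quad(1\leq i\leq n).$$
\item[{\rm (b)}] $\cR^{(I)}=A$.
\item[{\rm (c)}] $\cR^{(I)}$ is a Gorenstein domain, normal if $I$ is radical.
\end{enumerate}
\end{Theorem}
\begin{proof}
(a) Put $\cK=\ker\pi$. By Propositions~\ref{rees} and~\ref{generators}, we have
$\cP\subset\cK$ and
$$\cK\cap k[\XX,\YY]=\cJ,\qquad \cK\cap k[\YY,\ZZ]=\cJ',\qquad
\cK\cap k[\ZZ,W]=0.$$
Both $\cP$ and $\cK$ are bihomogeneous when the blocks $\XX,\YY,\ZZ,W$ are given
the bidegrees
$$(1,0),\qquad(n,1),\qquad(N,n-1),\qquad(n(N-1),N).$$
The slopes increase, because $N<n(n-1)$ and $n(n-1)(N-1)=N^2-1<N^2$.
The ideal of Lemma~\ref{chain} is therefore
$$\cG=\bigl(\cJ,\ \cJ',\ X_iZ_l,\ Y_jW,\ X_iW\ :\ \text{all }i,j,l\bigr).$$
Note that $\det B\in\cP$, as one sees on multiplying $\XX\tr\ZZ-\adj B$ on the
left by $B$. Mark the variables $\XX$ and $W$. Then $\det B$ and the entries of
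$\XX B\tr$ and $\ZZ B$ are their own initial forms, and the remaining generators
of $\cP$ have initial forms $X_iZ_l$, $Y_jW$ and $X_iW$.
Hence $\cG\subset\ini(\cP)$, and Lemma~\ref{chain} gives $\cP=\cK$.

\smallskip

(b) We check the three conditions of Proposition~\ref{criterion}.
Condition (i) holds because $z_l=(\adj B(\yy))_{il}/x_i$ and
$w=Q_i(\yy,\zz)/x_i$.

For (ii), we claim that there are exact sequences
\begin{gather}
0\lar k[\ZZ,W]\stackrel{W}{\lar}S/\cG\lar S/(\cG,W)\lar0,\label{seq1}\\
0\lar S/(\cG,W)\lar
\frac{k[\XX,\YY]}{\cJ}\oplus\frac{k[\YY,\ZZ]}{\cJ'}\lar
\frac{k[\YY]}{(\det B)}\lar0.\label{seq2}
\end{gather}
The first says that $\cG:W=(\XX,\YY)$, which follows from
$(\XX,\YY)W\subset\cG\subset(\XX,\YY)$.
The second is the Mayer--Vietoris sequence of the ideals $(\cJ,\ZZ,W)$ and
$(\cJ',\XX,W)$, provided that their intersection is $(\cG,W)$. Both contain
$(\cG,W)$. Conversely, modulo $W$ and the $X_iZ_l$, an element of the
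intersection has the form $f_0+f_1+f_2$ with $f_0\in k[\YY]$,
$f_1\in(\XX)k[\XX,\YY]$ and $f_2\in(\ZZ)k[\YY,\ZZ]$. Then $f_0+f_1\in\cJ$ and
$f_0+f_2\in\cJ'$. Setting $\XX=0$ gives $f_0\in(\det B)$, and so
$f_0+f_1+f_2\in\cG$. This proves the claim.

In (\ref{seq2}) the middle term is Cohen--Macaulay of dimension $n+1$, and the
last term is Cohen--Macaulay of dimension $n$. By the depth lemma, $S/(\cG,W)$ is
Cohen--Macaulay of dimension $n+1$. By (\ref{seq1}) so is $S/\cG$, and by
Lemma~\ref{chain} so is $A$.

For (iii), let $(0,\eta,\zeta,\omega)$ be a zero of $\cP$. Then
$$\adj B(\eta)=0,\qquad \zeta B(\eta)=0,\qquad \omega\eta=\bd(\zeta).$$
If $\eta\neq0$, then $\omega$ is determined by $(\eta,\zeta)$, and $B(\eta)$ has
rank $n-s$ for some $s\geq2$. Since $B$ has expected rank loci, these zeros form,
for each $s$, a set of dimension at most $(n+1-s^2)+s\leq n-1$.
If $\eta=0$, then $\zeta$ is a zero of $I'$, so these zeros form a set of
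dimension at most $(n-2)+1$. Hence $\dim A/(\XX)A\leq n-1$, and $A=\cR^{(I)}$.

\smallskip

(c) Grade $A$ by the first coordinate of the bidegree, and put $\alpha=\tau$,
$\beta=\tau^n$, $\gamma=\tau^N$, $\epsilon=\gamma^n/\beta$.
The complete intersection $\fc=I_1(\XX B\tr)$ satisfies
$(\XX)\det B\subset\fc\subset(\XX)$, so $\fc:\det B=(\XX)$.
Hence $k[\XX,\YY]/\cJ$ has Hilbert series
$$\frac{1}{(1-\beta)^{n+1}}
\left[\Bigl(\frac{1-\alpha\beta}{1-\alpha}\Bigr)^n-\beta^n\right].$$
The same holds for $k[\YY,\ZZ]/\cJ'$ with $\gamma$ in place of $\alpha$.
By Lemma~\ref{chain}, (\ref{seq1}) and (\ref{seq2}),
\begin{equation}\label{hilbert}
H_A(\tau)=
\frac{\bigl(\frac{1-\alpha\beta}{1-\alpha}\bigr)^n
+\bigl(\frac{1-\beta\gamma}{1-\gamma}\bigr)^n-1-\beta^n}{(1-\beta)^{n+1}}
+\frac{\epsilon}{(1-\gamma)^n(1-\epsilon)}.
\end{equation}
Replace $\tau$ by $1/\tau$. The first numerator is multiplied by $\beta^{-n}$, so
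the first summand is multiplied by $(-1)^{n+1}\beta$. The second summand is
multiplied by $(-1)^{n+1}\gamma^n/\epsilon=(-1)^{n+1}\beta$.
By Stanley's theorem, $A$ is Gorenstein.
Normality was noted in Subsection~\ref{background}.
\end{proof}

Several results that precede the structure theorem in \cite{RS} now follow
from it.

\begin{Corollary}
In the situation of Theorem~{\rm\ref{main}}:
\begin{enumerate}
\item[{\rm (i)}] $I^{(r)}=I^r:(\XX)^\infty$ for all $r$, and $I^{(r)}=I^r$ for
$r\leq n-2$.
\item[{\rm (ii)}] $I^{(n-1)}/I^{n-1}\simeq k(-N)^n$, with basis the classes of
$D_1,\ldots,D_n$.
\item[{\rm (iii)}] $\gcd(D_1,\ldots,D_n)=1$ and $\gcd(d_1,\ldots,d_n)=1$.
\end{enumerate}
\end{Corollary}
\begin{proof}
(i) The algebras $\cR^{(I)}$ and $\cR(I)$ agree after inverting any $X_i$, and
the new generators have order at least $n-1$.

(ii) Since $N>n-1$, we have $I^{(n-1)}=(I^{n-1},\DD)$, and
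$(\XX)D_l\subset I^{n-1}$. The $D_l$ are linearly independent by
Proposition~\ref{generators} (c), and $I^{n-1}$ is generated in degree $N+1$.

(iii) By Proposition~\ref{generators} (c) and (\ref{inverse}), we have
$A[w^{-1}]=k[\zz,w,w^{-1}]$, and $(\XX)A$ extends to the ideal generated by
$\dd(\zz)$. Since $(\XX)A$ has codimension at least $2$, the $d_i$ have no common
factor. Exchanging $\cL$ and $\cL'$ gives the same for the $D_l$.
\end{proof}

\begin{Remark}
(1) Formula (\ref{hilbert}) holds for the bigraded Hilbert series, with
$\alpha,\beta,\gamma,\epsilon$ recording the bidegrees of the four blocks.
For $n=3$, one may therefore give $\XX,\YY,\ZZ$ degree $1$ and $W$ degree $2$.
The series becomes
$$\frac{1+7\tau+13\tau^2+7\tau^3+\tau^4}{(1-\tau)^3(1-\tau^2)},$$
whose numerator is the one reported in \cite[Remark 2.25 (1)]{RS}.

(2) For $m\geq n+2$ the matrix $\cL'$, of size $m\times n$, is no longer a
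Hilbert--Burch matrix, and the symmetry behind Proposition~\ref{generators} is
lost. Our argument does not address the question, raised in
\cite[Remark 2.25 (3)]{RS}, of whether $\cR^{(I)}$ is finitely generated in that
range.
\end{Remark}

\end{document}
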